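\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\BL}{\mathit{BL}}
\newcommand{\OPT}{\mathit{OPT}}

\title{Bottom-Left Packing of Squares in Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the classical bottom-left heuristic for packing squares into a strip: Each square is put at the lowest free position, and ties are broken to the left. For squares that arrive in arbitrary order, the worst-case ratio of this rule is only known to lie between $\frac{10}{3}$ and $16$; the lower bound is due to Hougardy and Zondervan. We adapt the geometric charging method that Fekete, Kamphans, and Schweer developed for packing with gravity, and prove an upper bound of $\frac{121}{35}\approx 3.457$, which is within $4\%$ of the lower bound. We also show that the asymptotic ratio is at most $3$, and we determine its limit for small squares: It is exactly $2$, so for small squares no order is asymptotically worse than sorting by decreasing size.
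\end{abstract}

\section{Introduction}

\subsection{Greedy Packing}
One of the simplest ways to fill a container is to take the objects one at a time and put each as deep as it will go. For rectangles in a strip, this is the bottom-left heuristic. It is easy to implement and widely used, but hard to analyze: It leaves holes of irregular shape, and later objects may or may not fit into them. Most guarantees therefore assume that the objects have been sorted first. This is impossible when they arrive online, and it does not help when the order is produced by some other process, such as a local search.

In this paper, we ask how much the heuristic can lose on squares if we have no control over their order.

\subsection{Problem Statement}
We are given the strip $[0,W]\times[0,\infty)$ and a finite sequence of squares with side lengths in $(0,W]$. A packing places all squares in the strip, axis-parallel and with disjoint interiors. Its height is the largest $y$-coordinate of a square. The strategy {\em BottomLeft} treats the squares in the given order. Among all positions that do not overlap an earlier square, it chooses a lowest one, and among those the leftmost. There is no Tetris constraint, so a square may be placed in a hole that is already closed.

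We write $\BL$ for the resulting height, $\OPT$ for the minimum height of any packing, and $h$ for the largest side length. Clearly, $\OPT\ge h$, and $W\cdot\OPT$ is at least the total area. The {\em absolute ratio} is the supremum of $\BL/\OPT$. The {\em asymptotic ratio} is the infimum of all $\rho$ with $\BL\le\rho\cdot\OPT+O(h)$.

\subsection{Related Work}

\paragraph{Sorted Input}
BottomLeft was introduced by Baker {\em et al.}~\cite{bcr}. For input sorted by decreasing width, they prove tight absolute ratios of $3$ for rectangles and $2$ for squares. Zondervan~\cite{z} obtains an upper bound of $3$ for squares in increasing order. Hougardy and Zondervan~\cite{hz2} give an order that achieves $\frac{13}{6}$ for rectangles. They also show that even the best order may lose a factor arbitrarily close to $\frac43$~\cite{hz1}. Chazelle~\cite{ch} studies the shape of the holes and derives a quadratic implementation.

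\paragraph{Arbitrary Order}
For rectangles in arbitrary order, the ratio is unbounded~\cite{bcr}. For squares, Hougardy and Zondervan~\cite{hz1,z} prove a constant upper bound and a lower bound of $\frac{10}{3}$. The constant is $16$; it is listed as the current bound in~\cite[Table~1]{hz2}, and we know of no improvement. Since BottomLeft never looks ahead, such bounds are also competitive ratios for online strip packing of squares. For comparison, the shelf algorithms of Baker and Schwarz~\cite{bs} have absolute ratio $5.83$ on squares.

\paragraph{Packing with Gravity}
Fekete {\em et al.}~\cite{fks} consider a model in which each square must reach its position from above without ever moving up. They show that the version of BottomLeft for this model is asymptotically $3.5$-competitive, and that a slot-based strategy achieves $2.6154$. Rasmussen~\cite{r} improves the latter to $2.37332$. The gravity version of BottomLeft produces different packings from the classical one, so its guarantee does not carry over. That guarantee also has an additive term proportional to $W$.

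The method of~\cite{fks} is the starting point of our work. It charges the empty area to individual squares, bounds the charge of each side separately, and draws all structure from the fact that each square has a left and a bottom neighbor. For the slot strategy, it also enlarges each square by a shadow.

\subsection{Our Results}
We bound the height at which BottomLeft places a square in terms of the area that came before it (Section~\ref{sec:analysis}). For squares of side length at most $W/r$, this gives an asymptotic ratio of at most $2r/(r-1)$. For arbitrary squares, we obtain an absolute ratio of at most $\frac{121}{35}$ and an asymptotic ratio of at most $3$ (Section~\ref{sec:large}). The checkerboard of Baker {\em et al.}~\cite{bcr} shows that the limit $2$ for $r\to\infty$ is exact (Section~\ref{sec:lower}). We do not determine the absolute ratio exactly: The interval $[\frac{10}{3},16]$ shrinks to $[\frac{10}{3},\frac{121}{35}]$.

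\section{The Analysis of {\em BottomLeft}}\label{sec:analysis}

Our bounds all come from one inequality. It has a parameter $c$ that trades the area against the size of the last square.

\begin{proposition}\label{prop:main}
Let $2\le c\le\frac73$ and $\lambda=2+\frac{(c-2)^2}{c(4-c)}$. Let the last square, $Z$, of a sequence have side length $z<W$, and let $\Sigma$ be the total area of all other squares. Then BottomLeft places the bottom side of $Z$ at a height
\[
Y\le\frac{\lambda\,\Sigma}{W-z}+\frac zc\,.
\]
\end{proposition}

When we bound $\BL$, we may discard all squares that come after one with the highest top side. This leaves $\BL$ unchanged and does not increase $\OPT$ or $h$. Then $\BL=Y+z$, and the choice $c=2$ yields:

\begin{theorem}\label{thm:small}
If $h\le W/r$ for some $r>1$, then $\BL\le\frac{2r}{r-1}\,\OPT+\frac32h$ for every order of the squares.
\end{theorem}

The rest of this section proves Proposition~\ref{prop:main}. We may assume $Y>0$.

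\paragraph{Definitions}
Squares are denoted by capital letters, and $A,E,S,Z$ have side lengths $a,e,s,z$. The left, right, bottom, and top coordinates of $A$ are $l_A$, $r_A$, $b_A$, and $t_A$. Two objects {\em overlap} if their interiors intersect. A {\em left (bottom) neighbor} of $A$ is an \emph{earlier} square that touches the left (bottom) side of $A$ in a segment of positive length. For $X\subset\mathbb R$, we write $|X|$ for its measure, and we set $u_+=\max\{u,0\}$.

\paragraph{Outline of the Analysis}
Holes may be subdivided by later squares, so we do not measure them directly. Instead, we charge the positions at which a small test square, a {\em probe}, fails to fit. After collecting basic properties (Section~\ref{sec:basic}), we choose the size of the probe at each height, giving up a set of heights of measure at most $z/c$ (Section~\ref{sec:probes}). Each square is then charged for probes that start below it and for probes that start at its own height (Section~\ref{sec:charge}). Part of the former charge is passed on to a bottom neighbor. In Section~\ref{sec:sum} we check that a square of side length $a$ pays at most $\lambda a^2$.

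\subsection{Basic Properties of the Packing}\label{sec:basic}

A square placed by BottomLeft cannot slide left or down. Thus, $A$ has a left neighbor if $l_A>0$, and a bottom neighbor if $b_A>0$.

\begin{lemma}\label{lem:lowest}
Let $A$ be a square of the packing.
\begin{enumerate}
\item[(i)] Every $a\times a$ square in the strip whose bottom side is lower than $b_A$ overlaps a square that is earlier than $A$.
\item[(ii)] If $E$ is earlier than $A$ and $b_E>b_A$, then $e>a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is the placement rule. For (ii), the place of $A$ was empty when $E$ arrived. If $e\le a$, then $E$ would have fit there.
\end{proof}

We say that $A$ is of {\bf Type~I} if $l_A=0$ or if it has a left neighbor $L$ with $b_L<b_A$. Otherwise, $A$ is of {\bf Type~II}. In that case it has a left neighbor $L$ with $b_A\le b_L<t_A$.

\begin{lemma}\label{lem:unique}
If $S$ is a bottom neighbor of a square $A$ of Type~I, then $l_A\le l_S<r_A$. In particular, every square is a bottom neighbor of at most one square of Type~I.
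\end{lemma}
\begin{proof}
The inequality $l_S<r_A$ holds for every bottom neighbor. Suppose $l_S<l_A$. Then $l_A>0$, so there is a left neighbor $L$ with $b_L<b_A<t_L$. Both $L$ and $S$ contain the points slightly below and to the left of $(l_A,b_A)$, a contradiction. Hence, $A$ contains the points slightly above and to the right of $(l_S,t_S)$, and only one square can do so.
\end{proof}

\subsection{Choosing the Probes}\label{sec:probes}

For $0\le y<Y$, let $m(y)$ be the smallest side length of a square $A$ with $b_A>y$. This is a nondecreasing step function with $0<m(y)\le z$. We smooth out its jumps. Let $\mu$ be the continuous function that starts with $\mu(0)=0$, grows with slope $c$ whenever $\mu(y)<m(y)$, and is constant whenever $\mu(y)=m(y)$. For $y\ge Y$, we set $\mu(y)=\mu(Y)$.

A height $y<Y$ with $\mu(y)<m(y)$ is {\em steep}; all other heights $y\geq 0$ are {\em flat}. Let $U$ be the set of steep heights and $N=[0,Y)\setminus U$. Since $c\,|U|=\mu(Y)\le z$, we have
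\begin{equation}\label{eq:height}
Y\le|N|+z/c\,.
\end{equation}
For a square $A$, let $\mu_A=\mu(b_A)$ and $k_A=|U\cap[b_A,t_A)|$. Then
\begin{equation}\label{eq:mu}
\mu_A\le a\qquad\text{and}\qquad\mu(t_A)=\mu_A+c\,k_A\,.
\end{equation}
The inequality is clear for $b_A=0$. Otherwise, it follows by continuity from $\mu(y)\le m(y)\le a$ for $y<\min\{b_A,Y\}$.

A {\em probe} at height $y\in N$ is a square of side length $\mu(y)$ with lower left corner $(x,y)$, where $0\le x\le W-\mu(y)$. We call $x$ its {\em position}. A square $A$ overlaps the probe iff
\[
l_A-\mu(y)<x<r_A\qquad\text{and}\qquad b_A-\mu(y)<y<t_A\,.
\]
If the second condition holds, we say that $A$ is {\em present} at $y$.

For $y\in N$, some square of side length $\mu(y)=m(y)$ has its bottom side above $y$. By Lemma~\ref{lem:lowest}(i), every probe at height $y$ therefore overlaps a square other than $Z$. We charge the probe to the earliest square that it overlaps. Let $f_A(y)$ be the measure of the positions charged to $A$ at height $y$. Then $\sum_{A\ne Z}f_A(y)=W-\mu(y)\ge W-z$, and hence
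\begin{equation}\label{eq:cover}
(W-z)\,|N|\le\sum_{A\ne Z}\int_Nf_A(y)\,dy\,.
\end{equation}
In view of~\eqref{eq:height}, it remains to bound the right-hand side by $\lambda\Sigma$.

\subsection{Computing the Charge of a Square}\label{sec:charge}

A square $A$ is charged only at heights at which it is present. These are the heights in $N\cap[b_A,t_A)$ and those in
\[
\Lambda_A=\{y\in N: y<b_A<y+\mu(y)\}\,.
\]
Accordingly, we split $\int_N f_A$ into the {\em side charge} and the {\em bottom charge} of $A$. If $b_A=0$, there is no bottom charge.

\begin{lemma}\label{lem:window}
Let $S$ be a bottom neighbor of $A$. Then $\Lambda_A\subseteq[b_S,t_S)$, so $S$ is present at all heights in $\Lambda_A$. Moreover,
\[
|\Lambda_A|\le\min\{s,\mu_A\}\qquad\text{and}\qquad\int_{\Lambda_A}\bigl(a-\mu(y)\bigr)\,dy\le\frac{a^2}4\,.
\]
\end{lemma}
\begin{proof}
Let $y\in\Lambda_A$. If $y<b_S$, then $s\ge m(y)=\mu(y)$, and $b_A=b_S+s>y+\mu(y)$, a contradiction. This proves the inclusion and $|\Lambda_A|\le s$. Now let $y_0=\inf\Lambda_A$. By continuity, $|\Lambda_A|\le b_A-y_0\le\mu(y_0)\le\mu_A\le a$. As $\mu$ is nondecreasing, the integral is at most $\mu(y_0)(a-\mu(y_0))\le a^2/4$.
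\end{proof}

For $y\in\Lambda_A$, remove from $[0,W]$ the intervals $(l_E,r_E)$ of all squares $E$ that are earlier than $A$ and present at $y$. A remaining component is a {\em gap} if it has length at least $\mu(y)$ and overlaps $[l_A,r_A]$. The projection of every probe charged to $A$ lies in a gap. We call $y$ {\em critical} for $A$ if there is exactly one gap and it has length at least $a$.

At a critical height, $A$ would fit into the gap if it were not for a square that hangs above the probes. The next lemma shows that there is only one such square, which limits the critical heights.

\begin{lemma}\label{lem:onesided}
Suppose that all gaps, at all heights in $\Lambda_A$, lie in $[l_A,W]$, or that all of them lie in $[0,r_A]$. Let $K$ be the set of critical heights for $A$.
\begin{enumerate}
\item[(i)] We have $f_A(y)\le a$ for $y\in K$, and $f_A(y)\le a-\mu(y)$ for $y\in\Lambda_A\setminus K$.
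\item[(ii)] If $K\ne\emptyset$ and $\mu_1=\mu(\sup K)$, then $|K|\le a-\mu_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We treat the first case. The proof uses no property of BottomLeft other than Lemma~\ref{lem:lowest}, so the second case follows by reflection.

(i) All charged positions lie in $[l_A,r_A)$, so $f_A(y)\le a$. Let $y$ be noncritical. If there is no gap, then $f_A(y)=0\le a-\mu(y)$. If there is one gap, its length is less than $a$, and so $f_A(y)<a-\mu(y)$. If there are several, the leftmost gap $[p,q]$ lies in $[l_A,r_A]$. No position in $(q-\mu(y),q)$ is charged to $A$, and again $f_A(y)\le a-\mu(y)$.

(ii) Let $y\in K$, and let $[p,q]$ be the gap, so $l_A\le p<r_A$ and $p+a\le q$. By Lemma~\ref{lem:lowest}(i), the square $[p,p+a]\times[y,y+a]$ overlaps a square $E$ that is earlier than $A$. Since $(l_E,r_E)$ meets the gap, $E$ is not present at $y$. Thus,
\begin{equation}\label{eq:hanging}
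y+\mu(y)\le b_E<y+a\,.
\end{equation}
This implies $b_A<b_E<t_A$, so $E$ lies to the left or to the right of $A$. Because $r_E>p\ge l_A$, it lies to the right. Hence, the lower left corner of $E$ is in $[r_A,r_A+a)\times(b_A,b_A+a)$, and $e>a$ by Lemma~\ref{lem:lowest}(ii). Any two squares with these two properties overlap, so $E$ is the same for all $y\in K$. Now~\eqref{eq:hanging} gives $K\subseteq(b_E-a,\,b_E-\mu_1]$.
\end{proof}

\paragraph{The Bottom Charge for Type~I}
A square of Type~I passes part of its bottom charge to a bottom neighbor. The amount that a square $S$ may have to accept is its {\em fee},
\[
\tau_S=\int_{[b_S,t_S)\setminus U}\bigl(\mu(t_S)-\mu(y)\bigr)\,dy+\frac14\bigl(\mu(t_S)-s\bigr)_+^2\,.
\]

\begin{lemma}\label{lem:typeI}
Let $A$ be of Type~I with bottom neighbor $S$. Then the bottom charge of $A$ is at most $\mu_A(a-\mu_A)+\tau_S$.
\end{lemma}
\begin{proof}
Either $l_A=0$, or $A$ has a left neighbor $L$ with $b_L<b_A<t_L$, which is present at all heights in $\Lambda_A$. In both cases, all gaps lie in $[l_A,W]$, and Lemma~\ref{lem:onesided} applies.

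At a critical height, the gap is too long to lie in $[l_A,l_S]$, so it lies to the right of $S$. By Lemma~\ref{lem:unique}, $r_S\ge l_A+s$, and therefore $f_A(y)\le a-s$. Let $\delta=a-\mu_A\ge0$, and note that $\mu_A=\mu(t_S)$. Writing $a-\mu(y)=\delta+(\mu(t_S)-\mu(y))$, we bound the bottom charge by
\[
\delta\,|\Lambda_A|+\int_{\Lambda_A}\bigl(\mu(t_S)-\mu(y)\bigr)\,dy+\int_K\bigl(\mu(y)-s\bigr)_+\,dy\,.
\]
By Lemma~\ref{lem:window}, the middle term is at most the integral in $\tau_S$. If $K=\emptyset$ or $\mu_1\le s$, the last term vanishes, and the claim follows from $|\Lambda_A|\le\mu_A$. Otherwise, $s<\mu_1\le\mu_A$, and by Lemma~\ref{lem:onesided}(ii) the last term is at most
\[
(a-\mu_1)(\mu_1-s)=\delta(\mu_1-s)+(\mu_A-\mu_1)(\mu_1-s)\le\delta(\mu_A-s)+\tfrac14(\mu_A-s)^2.
\]
Adding $\delta|\Lambda_A|\le\delta s$ proves the claim.
\end{proof}

\paragraph{The Bottom Charge for Type~II}
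A square of Type~II pays its bottom charge in full.

\begin{lemma}\label{lem:typeII}
The bottom charge of any square $A$ is at most $a^2/2$.
\end{lemma}
\begin{proof}
Let $S$ be a bottom neighbor of $A$. If $l_S\le l_A$, then all gaps lie in $[l_A,W]$. If $r_S\ge r_A$, then all gaps lie in $[0,r_A]$. In these cases, Lemmas~\ref{lem:window} and~\ref{lem:onesided} bound the bottom charge by
\[
\int_{\Lambda_A}\bigl(a-\mu(y)\bigr)\,dy+\int_K\mu(y)\,dy\le\frac{a^2}4+\mu_1(a-\mu_1)\le\frac{a^2}2\,,
\]
where the term for $K$ is omitted if $K=\emptyset$.

Otherwise, $(l_S-\mu(y),r_S)$ is contained in $(l_A-\mu(y),r_A)$. None of its positions is charged to $A$, because $S$ is earlier. So $f_A(y)\le a-s$, and the bottom charge is at most $s(a-s)\le a^2/4$.
\end{proof}

\paragraph{The Side Charge}
We bound the side charge together with the fee. Here, a square of Type~II gets a discount, because its left neighbor takes away many probes.

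\begin{lemma}\label{lem:side}
The side charge of $A$ plus $\tau_A$ is at most
\[
\sigma_A=(a-k_A)\bigl(a+\mu(t_A)\bigr)+\tfrac14\bigl(\mu(t_A)-a\bigr)_+^2\,.
\]
If $A$ is of Type~II, it is at most $\sigma_A-\mu_A(\mu_A-k_A)$.
\end{lemma}
\begin{proof}
Set $f_A(y)=0$ for $y\ge Y$. At every flat height we have $f_A(y)\le a+\mu(y)$. Adding the integrand of $\tau_A$ gives $a+\mu(t_A)$. The flat heights in $[b_A,t_A)$ have measure $a-k_A$, which proves the first bound.

Let $A$ be of Type~II, and let $L$ be a left neighbor, so $b_A\le b_L<t_A$. By~\eqref{eq:mu}, both $A$ and $L$ have side length at least $\mu_A$. Hence, the interval
\[
J=\bigl(\max\{b_A,\,b_L-\mu_A\},\ \min\{t_A,\,t_L\}\bigr)
\]
has length at least $\mu_A$. For $y\in J\cap N$ we have $\mu(y)\ge\mu_A$, so $L$ is present at $y$. It overlaps all probes with position in $(l_A-\mu(y),l_A)$. Thus, $f_A(y)\le a$ at all flat heights in $J$, which saves at least $\mu_A$ at each of them. These heights have measure at least $\mu_A-k_A$.
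\end{proof}

\subsection{Summing up the Charges}\label{sec:sum}

For each square $A\neq Z$ of Type~I with $b_A>0$, we fix a bottom neighbor $S$ and move the amount $\tau_S$ from $A$ to $S$. Note that $S\ne Z$. By Lemma~\ref{lem:unique}, no square pays its fee more than once. Table~\ref{tab:charges} lists the resulting bounds.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l||c|c|}\hline
 & Type~I & Type~II\\ \hline\hline
Side charge and own fee & $\sigma_A$ & $\sigma_A-\mu_A(\mu_A-k_A)$\\ \hline
Remaining bottom charge & $\mu_A(a-\mu_A)$ & $a^2/2$\\ \hline\hline
Total & $\lambda a^2$ & $2a^2$\\ \hline
\end{tabular}
\caption{Upper bounds on the charges to a square $A$ of side length $a$.}\label{tab:charges}
\end{table}

It remains to verify the totals. All terms are homogeneous of degree two, so let $a=1$. Write $k=k_A$ and $\delta=1-\mu_A$; both are nonnegative. By~\eqref{eq:mu},
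\[
\sigma_A=(1-k)(2-\delta+ck)+\tfrac14(ck-\delta)_+^2\,.
\]

For Type~I, the total is
\[
\sigma_A+\delta(1-\delta)=2+(c-2)k-ck^2+\Bigl[\delta(k-\delta)+\tfrac14(ck-\delta)_+^2\Bigr].
\]
If $\delta\ge ck$, the bracket is at most $0$. Otherwise, it equals $\frac14c^2k^2-(\frac c2-1)\delta k-\frac34\delta^2$. As $c\ge2$, it is at most $\frac14c^2k^2$ in both cases. So the total is at most
\[
2+(c-2)k-\frac{c(4-c)}4\,k^2\le2+\frac{(c-2)^2}{c(4-c)}=\lambda\,.
\]

For Type~II, let $u=ck$. The total is
\[
\sigma_A-(1-\delta)(1-\delta-k)+\tfrac12\le\tfrac32+\Bigl[u-\frac{u+u^2}c\Bigr]+\Bigl[\delta-\delta^2+\tfrac14(u-\delta)^2\Bigr].
\]
As $c\le\frac73$, the first bracket is at most $(4u-3u^2)/7$. Maximizing over $\delta$ shows that the second is at most $(1-u+u^2)/3$. So the total is at most
\[
\frac{11}6+\frac{5u-2u^2}{21}\le\frac{11}6+\frac{25}{168}<2\le\lambda\,.
\]

Hence, the right-hand side of~\eqref{eq:cover} is at most $\lambda\Sigma$. Together with~\eqref{eq:height}, this proves Proposition~\ref{prop:main}.\qed

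\section{Squares of Arbitrary Size}\label{sec:large}

Proposition~\ref{prop:main} is weak when $z$ is close to $W$. Such squares, however, cover enough of the width to pay for their own height.

As before, let the last square, $Z$, have the highest top side. We use the {\em bottom sequence} of~\cite{fks}: Start with $Z$ and keep passing to a bottom neighbor until the bottom of the strip is reached. Given a threshold $\theta\in(0,1)$, let $S$ be the first square in this sequence with $s\le\theta W$. Let $s_1,\dots,s_j>\theta W$ be the side lengths of the squares that precede $S$ in the bottom sequence; all of these arrived after $S$. Let $\Sigma'$ be the area of the squares that arrived before $S$. If $S$ does not exist, we take the whole bottom sequence and set $s=\Sigma'=0$. Applying Proposition~\ref{prop:main} to the input up to $S$, we get
\begin{equation}\label{eq:stack}
\BL\le\frac{\lambda}{1-\theta}\cdot\frac{\Sigma'}W+\Bigl(1+\frac1c\Bigr)s+\sum_{i=1}^js_i\,,
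\qquad
\Sigma'+s^2+\sum_{i=1}^js_i^2\le W\cdot\OPT\,.
\end{equation}

\begin{theorem}\label{thm:absolute}
For every sequence of squares, $\BL\le\frac{121}{35}\,\OPT$.
\end{theorem}
\begin{proof}
Choose $c=\frac73$. Then $\lambda=\frac{71}{35}$, and $\rho:=\lambda+\frac{10}7=\frac{121}{35}$.

\smallskip\noindent{\bf Case A:} $z\le\frac25W$. Scale the instance so that $\OPT=1$. Then $z\le1$ and $\Sigma\le W-z^2$. By Proposition~\ref{prop:main},
\[
\BL\le\lambda\,\frac{W-z^2}{W-z}+\frac{10}7z=\lambda+\frac{\lambda z}{W-z}(1-z)+\frac{10}7z\,.
\]
Since $\frac{\lambda z}{W-z}\le\frac23\lambda<\frac{10}7$, this is at most $\rho$.

\smallskip\noindent{\bf Case B:} $z>\frac25W$. Scale the instance so that $W=1$, and use~\eqref{eq:stack} with $\theta=\frac25$. Then $j\ge1$ and $\lambda/(1-\theta)=\frac{71}{21}<\rho$. The function $\rho x^2-x$ is increasing for $x\ge\frac25$, so
\[
s_i\le\rho s_i^2-\tfrac{134}{875}\quad\text{for all }i\,.
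\]
Moreover, maximizing $\frac{10}7s-\rho s^2$ over $s$ gives
\[
\tfrac{10}7s\le\rho s^2+\tfrac{125}{847}\,.
\]
Because $\frac{125}{847}<0.15<\frac{134}{875}$, we conclude that $\BL\le\rho\,(\Sigma'+s^2+\sum_is_i^2)\le\rho\cdot\OPT$.
\end{proof}

\begin{theorem}\label{thm:asymptotic}
For every sequence of squares, $\BL\le3\,\OPT+\frac32h$.
\end{theorem}
\begin{proof}
Use~\eqref{eq:stack} with $c=2$ and $\theta=\frac13$. Then $\lambda/(1-\theta)=3$, and $s_i\le3s_i^2/W$ for all $i$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Hougardy and Zondervan~\cite[Theorem~2]{hz1} show that the absolute ratio of BottomLeft on squares is at least $\frac{10}3$. So Theorem~\ref{thm:absolute} is tight up to a factor of $\frac{363}{350}<1.04$. By Theorem~\ref{thm:asymptotic}, the asymptotic ratio is strictly smaller than the absolute one.

For small squares, the matching lower bound is the checkerboard construction of Baker {\em et al.}~\cite{bcr}. We include a proof, because we need both $h/W$ and $h/\OPT$ to tend to zero.

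\begin{lemma}\label{lem:checker}
For every integer $q\ge2$, there is a sequence of squares in order of nonincreasing size with $h<2$, $W>2q^2-1$, $\BL\ge q$, and $\OPT\le q/2+4$.
\end{lemma}
\begin{proof}
Let $n=q^2$, $\varepsilon=\frac1{n(n+1)}$, and $W=2n-\frac12$. The sequence starts with squares $G_1,\dots,G_n$, where $G_i$ has side length $2-i\varepsilon$. They fill the bottom of the strip exactly, from left to right. Let $p_i=l_{G_i}$.

All further squares have side length $1$. By Lemma~\ref{lem:lowest}(ii), they are placed at nondecreasing heights. Each of these heights has the form $y_{j,i}=2+j-i\varepsilon$ with $j\ge0$ and $1\le i\le n$; we call $j$ the {\em row} and $i$ the {\em index}. The obstacles at height $y_{j,i}$ are the squares of row $j-1$ with index less than $i$ (for $j=0$, the squares $G_1,\dots,G_{i-1}$), and the squares of row $j$ with index at least $i$. BottomLeft moves to a greater height only when no free interval of length $1$ is left. We end the sequence when row $q-1$ is complete, so $\BL\ge q$.

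We claim that row $j<q$ has the following form. The squares of index $n$ lie side by side, starting at $x=p_{n-j}+j$. For $j<i<n$, there is exactly one square of index $i$, and it starts at $x=p_{i-j}+j$. The squares of index at most $j$ lie to the left of $x=j$.

We use induction on $j$ and, within a row, on decreasing $i>j$. At height $y_{j,i}$, the obstacles from the row below end at $x=p_{i-j}+j$ and leave no free unit interval to the left of this point. For $i=n$, the free interval from there to $W$ has length between $1$ and $j+2$, and it is filled from the left. For $i<n$, the obstacles of row $j$ start at $x=p_{i+1-j}+j$ and leave no free unit interval to the right of this point. The interval in between has length $2-(i-j)\varepsilon$, so it receives exactly one square. Once index $j+1$ is done, free unit intervals remain only to the left of $p_1+j=j$. This proves the claim.

Thus, row $j$ has at most $j+(n-j-1)+(j+2)\le n+q$ squares. Another packing puts $G_1,\dots,G_n$ in one row and the unit squares in rows of $2n-1$. Hence,
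\[
\OPT\le2+\left\lceil\frac{q(n+q)}{2n-1}\right\rceil\le\frac q2+4\,.\qedhere
\]
\end{proof}

\begin{theorem}
For $r>1$, the asymptotic ratio of BottomLeft on squares of side length at most $W/r$, in arbitrary order, lies between $2$ and $\frac{2r}{r-1}$. In particular, it tends to $2$ as $r\to\infty$.
\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{thm:small}. For large $q$, the sequences of Lemma~\ref{lem:checker} satisfy $h\le W/r$. On them, $(\BL-\rho\cdot\OPT)/h$ is unbounded for every $\rho<2$.
\end{proof}

\section{Conclusion}
We showed that BottomLeft packs squares in any order within a factor of $\frac{121}{35}$ of the optimum, improving the bound of $16$. For small squares, the worst order and the decreasing order have the same asymptotic ratio, $2$.

Two gaps remain. The absolute ratio lies between $\frac{10}3$ and $\frac{121}{35}$, and the asymptotic ratio for squares of unrestricted size lies between $2$ and $3$. We suspect that the lower bound is the correct value of the absolute ratio, but we have no proof.

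The bottleneck in our analysis is a square of Type~I whose side length equals the probe size at its bottom, and along which the probe size grows by a moderate amount. We allow every square to be of this kind. However, a square must start exactly where its left neighbor ends, which restricts how the spacing of the squares can change from one layer to the next. A charging scheme that couples two consecutive layers may be able to exploit this.

\end{document}
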